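# Recovering a large block matrix from its spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limiting eigenvalue distribution of a Gaussian block matrix is found by solving a quadratic matrix equation and taking a trace. This paper solves the inverse problem for all nondegenerate models. For every mean and almost every covariance, the limiting distribution determines the mean and all covariances between the blocks, up to unitary conjugation and transposition. It therefore determines the joint law of the eigenvalues at every finite size. The paper treats square blocks first, and then rectangular blocks and real covariances. Among nondegenerate models, the number and the sizes of the blocks are also determined. For square blocks of size $N$, the parameters can be estimated from the eigenvalues of one sample with error of order $1/N$. The proof reconstructs the matrix equation from the Riemann surface of the Cauchy transform.

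## 1. Introduction

Random matrices with dependent blocks describe multi-antenna channels with correlation or intersymbol interference. Their basic selfadjoint form is
$$X_N=a\otimes I_N+\sum_{j}A_j\otimes W_j. \tag{1}$$
Here $a$ and the $A_j$ are fixed selfadjoint $d\times d$ matrices, and the $W_j$ are independent $N\times N$ GUE matrices with entries of variance $1/N$. The covariances between the blocks are encoded by the map $\eta(x)=\sum_j A_jxA_j$.

Rashidi Far, Oraby, Bryc and Speicher [18], building on Shlyakhtenko [21], computed the limiting eigenvalue distribution for $a=0$; see [15] for general $a$. Its Cauchy transform $G(z)$ is the normalized trace of a matrix function $\mathcal G(z)$ satisfying
$$\mathcal G(z)^{-1}+\eta(\mathcal G(z))+a=z. \tag{2}$$
Much is now known about the passage from $(a,\eta)$ to $G$. This includes the selection of the correct solution [11], the shape of the density [1], and the algebraicity of $G$ [22].

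An observer who measures eigenvalues faces the opposite question: does $G$ determine $(a,\eta)$? The map $\eta$ has $d^2(d^2+1)/2$ real parameters, and the trace keeps only one of the $d^2$ coordinates of $\mathcal G$. Information can certainly be lost, since every model with $a=0$ and $\eta(1)=1$ has the semicircle law as its limit.

The closest earlier results concern models whose unknown is essentially the spectrum of one deterministic matrix. Rao, Mingo, Speicher and Edelman [17] developed inference from the eigenvalues of Wishart matrices. Hayase [10] proved identifiability for the compound Wishart and signal-plus-noise models by free deconvolution. Related inverse questions for periodic Jacobi matrices on trees are discussed in [2]. We know of no earlier result that recovers a general covariance map, or a general variance profile, from the scalar limit law.

We show that the semicircular example is a degeneracy. Under two explicit transversality conditions, which hold for almost every $\eta$, the scalar function $G$ determines the whole operator-valued equation (2). The only ambiguities, for square blocks, are conjugation and transposition. No eigenvalue data can resolve these.

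The proof uses all complex solutions of (2), including those that the forward problem discards. They form a compact Riemann surface, which $G$ determines. The entries of $\mathcal G$ span a complete linear system on this surface. Liouville's theorem then recovers a quadratic and a cubic form on that system, and these give the symmetrized matrix product.

Reconstruction from a spectral curve is a familiar strategy for periodic operators and dimers [9, 14]. Determining variations by their poles is a standard device in the theory of matrix models [5]. The variety used below is closely related to the variety of circular complexes [23].

Section 2 fixes the definitions and Section 3 states the theorems, which are proved in Section 4. Section 5 gives examples and discusses the hypotheses. In particular, it explains why the Wishart type matrices of [18] are not covered.

## 2. Preliminaries

### 2.1 Notations

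We write $M_d$ for the complex $d\times d$ matrices and $\mathrm{Sym}_d$ for the complex symmetric ones. A *block algebra* is a direct sum $\mathcal A=\bigoplus_i\mathcal A_i$ in which each $\mathcal A_i$ is $M_{d_i}$ or $\mathrm{Sym}_{d_i}$. It is closed under adjoints, squares and inverses. We put $r=\dim\mathcal A$ and write $\mathcal A^\times$ for the invertible elements.

A *trace* on $\mathcal A$ is a functional $\tau(x)=\sum_i\alpha_i\operatorname{Tr}x_i$ with $\alpha_i>0$ and $\tau(1)=1$. The bilinear form $\tau(xy)$ is nondegenerate.

### 2.2 Models and equivalence

A *model* is a quadruple $\theta=(\mathcal A,\tau,a,\eta)$. Here $a=a^*\in\mathcal A$, and $\eta:\mathcal A\to\mathcal A$ is linear with
$$\eta(x^*)=\eta(x)^*,\qquad \tau(x\,\eta(y))=\tau(\eta(x)\,y).$$
Equation (2) has a unique solution $\mathcal G(z)=z^{-1}+O(z^{-2})$ that is holomorphic near $\infty$. Its coefficients are selfadjoint. We write
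$$G(z)=\tau(\mathcal G(z))=\sum_{k\ge0}\mu_k(\theta)\,z^{-k-1}.$$
When $\eta$ is the covariance map of a Gaussian block matrix, the $\mu_k$ are the moments of the limit law. Covariance maps have nonempty interior among all admissible $\eta$, since $x\mapsto\tau(x)1$ is an interior point.

The choices of $\mathcal A$ have the following meaning.

- Square blocks give $\mathcal A=M_d$.
- Rectangular blocks give a direct sum with one summand for each block size, and $\tau$ records the sizes [18, Section 3.2].
- Independent blocks, that is, variance profiles, give $\mathcal A=\mathbb C^d$.
- If the mean and the covariances are real, then $\mathcal G$ is symmetric. Only the restriction of $\eta$ to symmetric matrices enters (2), and this gives the summands $\mathrm{Sym}_d$.

Two models are *equivalent* if there is a linear bijection $T:\mathcal A\to\tilde{\mathcal A}$ with
$$T(x^2)=(Tx)^2,\quad T(x^*)=(Tx)^*,\quad \tilde\tau T=\tau,\quad Ta=\tilde a,\quad T\eta=\tilde\eta T.$$
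Such a map is a Jordan $*$-isomorphism, and these are classified [6, 12]. It permutes isomorphic summands. On $M_d$ it is $x\mapsto uxu^*$ or $x\mapsto ux^Tu^*$ with $u$ unitary. On $\mathrm{Sym}_d$ it is conjugation by a real orthogonal matrix. Since $T$ preserves inverses, equivalent models have the same $G$.

### 2.3 Regular models

Let $\Gamma$ be the closure of
$$\{[x:x^{-1}:1] : x\in\mathcal A^\times\}\subset\mathbb P(\mathcal A\oplus\mathcal A\oplus\mathbb C),$$
and let $D=D(\mathcal A)$ be its degree. This will be the generic number of solutions of (2). For example, $D(\mathbb C^d)=2^d$, $D(M_2)=8$ and $D(M_3)=80$; see Section 5.

**Definition.** A model is *regular* if the following two conditions hold.

**(R1)** The equations $m(1-\eta(m))=(1-\eta(m))m=0$ have exactly $D$ solutions $m\in\mathcal A$.

**(R2)** Whenever $z\in\mathbb C$ and $m\in\mathcal A^\times$ satisfy $m^{-1}+\eta(m)+a=z$, the following map from $\mathcal A\oplus\mathbb C$ to $\mathcal A$ is onto:
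$$(h,\lambda)\mapsto\eta(h)-m^{-1}hm^{-1}-\lambda 1 .$$

The first condition says that the solutions of (2) have distinct leading terms at $z=\infty$. The second says that they form a smooth curve.

### 2.4 Facts from algebraic geometry

Besides generic smoothness and Liouville's theorem, we use three standard results.

**(F1)** Let a connected reductive group act rationally on a finitely generated $\mathbb C$-domain $S$, and let $U$ be a maximal unipotent subgroup. If $S^U$ is normal with rational singularities, then so is $S$ [16; 24, Theorem D.5]. The semigroup algebra of the lattice points of a rational polyhedral cone has these properties [3]. Rational singularities are Cohen–Macaulay.

**(F2)** In a standard graded Cohen–Macaulay ring, every homogeneous system of parameters is a regular sequence, and linear sections of the expected dimension are Cohen–Macaulay of the same degree. A generically reduced Cohen–Macaulay ring is reduced. If the ring $R$ has dimension at least two, then $R_k=H^0(\operatorname{Proj}R,\mathcal O(k))$ for all $k$ [4].

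**(F3)** The degrees of the irreducible components of a linear section of a projective variety sum to at most the degree of the variety [7, Example 12.3.1].

## 3. Statement of the Theorems

### 3.1 Square blocks

**Theorem 1.** *Let $X_N$ and $\tilde X_N$ be two ensembles of the form (1) with the same $d$, and put $D=D(M_d)$. Suppose that $(a,\eta)$ is regular and that the two limit laws have the same moments up to order $D^2$. Then $\tilde a=Ta$ and $\tilde\eta=T\eta T^{-1}$, where*
$$Tx=uxu^*\qquad\text{or}\qquad Tx=ux^Tu^*$$
*for a unitary $u$. Consequently, the eigenvalues of $X_N$ and $\tilde X_N$ have the same joint distribution for every $N$.*

*For each $a$, almost every covariance map $\eta$ is regular.*

No regularity is assumed for the second ensemble.

### 3.2 Rectangular blocks and real covariances

**Theorem 2.** *Let $\mathcal A$ be any block algebra.*

*(a) For every $\tau$ and $a$, the maps $\eta$ for which the model is not regular lie in a proper algebraic subset.*

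*(b) Let $\theta$ be a regular model on $\mathcal A$. Let $\tilde\theta$ be any model, on any block algebra $\tilde{\mathcal A}$, with $\tilde G=G$. Then $D(\tilde{\mathcal A})\ge D(\mathcal A)$. If $\tilde\theta$ is regular, or if $\tilde{\mathcal A}=\mathcal A$, then $\tilde\theta$ is equivalent to $\theta$.*

*(c) When $\tilde{\mathcal A}=\mathcal A$, the hypothesis $\tilde G=G$ in (b) can be replaced by $\mu_k(\tilde\theta)=\mu_k(\theta)$ for $k\le D^2$.*

Thus the limit law is a complete invariant of regular models of all shapes and sizes. The traces $\tau$ and $\tilde\tau$ are not assumed equal, so the block sizes are recovered too.

### 3.3 Estimation from one sample

Let $\Theta$ be the set of pairs $(a,\eta)$ arising from (1) for a fixed $d$, with the Hilbert–Schmidt distance. Write $\boldsymbol\mu=(\mu_1,\dots,\mu_{D^2})$. Let $\hat{\boldsymbol\mu}_N$ be the corresponding vector of moments of the empirical eigenvalue distribution of $X_N$.

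**Theorem 3.** *Let the true parameter $\theta\in\Theta$ be regular, and let $[\theta]$ be its equivalence class. If $\hat\theta_N$ minimizes $|\boldsymbol\mu(\cdot)-\hat{\boldsymbol\mu}_N|$ over $\Theta$, then*
$$E\big[\operatorname{dist}(\hat\theta_N,[\theta])^2\big]\le c(\theta)\,N^{-2}.$$

## 4. Proof of the Main Theorems

### 4.1 The variety $\Gamma$

Let $\mathcal F_k$ be the space of functions on $\mathcal A^\times$ that are polynomials of degree at most $k$ in the entries of $x$ and $x^{-1}$. The homogeneous coordinate ring of $\Gamma$ is
$$S=\bigoplus_{k\ge0}\mathcal F_k\,t^k .$$
We have $\dim\Gamma=r$ and $\dim S_1=2r+1$. In homogeneous coordinates $[x:y:t]$, the relations $xy=yx=t^2$ hold on $\Gamma$. Hence the part $t\ne0$ is $\mathcal A^\times$.

**Lemma 4.** *The ring $S$ is Cohen–Macaulay and $S/tS$ is reduced. The points of $\Gamma$ with $t=0$ are exactly the points $[x:y:0]$ with $xy=yx=0$.*

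*Proof.* On a summand $M_d$, let $GL_d\times GL_d$ act by $x\mapsto gxh^T$. On a summand $\mathrm{Sym}_d$, let $GL_d$ act by the same formula with $h=g$. The product of these groups preserves each $\mathcal F_k$. Let $U$ be its subgroup of lower unitriangular matrices.

By Gauss decomposition, the $U$-invariant regular functions on $\mathcal A^\times$ are spanned by functions $\Delta_\lambda$. Here $\lambda$ consists of one nonincreasing integer vector for each summand. The function $\Delta_\lambda$ is the Laurent monomial in the leading principal minors that equals $x^\lambda$ on diagonal matrices. Different $\Delta_\lambda$ have different torus weights, so $\mathcal F_k^U$ is spanned by the $\Delta_\lambda$ that it contains.

Let $|\lambda|$ be the sum of the absolute values of all entries of $\lambda$. We claim that
$$\Delta_\lambda\in\mathcal F_k\iff|\lambda|\le k. \tag{3}$$
Restriction to diagonal matrices gives the forward implication. For the converse, consider a summand of size $d$. The vector $(1^j,0^{d-j})$ corresponds to a $j\times j$ minor of $x$. By Jacobi's identity, $(0^{d-j},(-1)^j)$ corresponds to a $j\times j$ minor of $x^{-1}$. Splitting $\lambda$ into its positive and negative parts writes $\Delta_\lambda$ as a product of such minors, of total degree $|\lambda|$. This proves (3).

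Thus $S^U$ is the semigroup algebra of the lattice points in the cone of pairs $(\lambda,k)$ with $\lambda$ nonincreasing and $|\lambda|\le k$. By (F1), $S$ is Cohen–Macaulay.

The nilradical of $S/tS$ is graded and invariant under the group. If it were nonzero, it would contain a highest weight vector, namely the class of some $\Delta_\lambda t^k$ with $|\lambda|=k$. By (3), no power of this element lies in $tS$. So $S/tS$ is reduced.

Finally, suppose that $xy=yx=0$. The group brings $x$ and $y$ to diagonal form with disjoint supports. Such a pair is a limit of diagonal pairs with $xy=t^2\neq0$, so $[x:y:0]\in\Gamma$. ∎

### 4.2 The spectral curve

For a model $\theta$, define the linear forms
$$b=y+\eta(x)+ta,\qquad\zeta=\tau(b).$$
Let $C\subset\Gamma$ be the subscheme given by $b=\zeta1$. This is a system of $r-1$ linear equations. Put $R=S/(b-\zeta1)$, and let $Z$ be the subscheme $C\cap\{t=0\}$.

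On $C\setminus Z$, the functions $z=\zeta/t$ and $\mathcal G=x/t$ run through all solutions of (2). We extend the notation $G=\tau(\mathcal G)$ to this set. By Lemma 4, the points of $Z$ with $\zeta\ne0$ are the points
$$[m:1-\eta(m):0],$$
where $m$ solves the equations in (R1).

The solution $m=0$ gives the point $P_0=[0:1:0]$. Near it, the cone over $\Gamma$ is the graph $x=t^2y^{-1}$, and $(b,t)$ are local coordinates. So for every model, $C$ is a smooth curve near $P_0$ with local parameter $1/z$. There $\mathcal G$ is the power series solution of Section 2.2.

We also use the function
$$F(x)=\sum_i\alpha_i\log\det x_i+\tfrac12\tau(x\,\eta(x))+\tau(ax),$$
whose derivatives are single valued on $\mathcal A^\times$. Equation (2) reads
$$dF(\mathcal G)=z\,\tau. \tag{4}$$

**Lemma 5.** *Let $\theta$ be regular.*

*(i) The curve $C$ is smooth and irreducible. The function $z$ has $D$ poles, all simple, and they form $Z$. We have $R_k=H^0(C,kZ)$ for all $k$. In particular, $1$, $z$ and the $r$ coordinates of $\mathcal G$ form a basis of the meromorphic functions on $C$ with at most simple poles on $Z$ and no other poles.*

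*(ii) For each $P\in Z$ there is a function $\psi_P$, holomorphic near $(0,0)\in\mathcal A\times\mathbb C$, with the following property. For large $z$ and bounded $h$, the solution of $m^{-1}+\eta(m)+a=z+h$ that continues the branch of $\mathcal G$ at $P$ is*
$$m=z\,\psi_P(h/z,\,1/z). \tag{5}$$

*(iii) The only point of $Z$ at which the coefficient of $1/z$ in $G$ equals $1$ is $P_0$. The functions $z$ and $G$ generate the function field of $C$.*

*Proof.* By (R1), $Z$ has $D$ isolated points with $\zeta\ne0$. By (F3), it has no other points. Hence the $r+1$ linear forms $(b,t)$ have no common zero on $\Gamma$, and they form a system of parameters of $S$. By (F2), $Z$ has length $D$, so it is reduced.

It follows that the map $(b,t)$, from the cone over $\Gamma$ to $\mathcal A\times\mathbb C$, is a local isomorphism at each of the $D$ points above $(1,0)$. Let $\psi_P(b-1,t)$ be the $x$-component of the local inverse. Taking $b=1+h/z$ and $t=1/z$ gives (ii).

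It also follows that $C$ is smooth along $Z$, with local parameter $1/z$. By (R2), it is smooth elsewhere. The ring $R$ is Cohen–Macaulay of dimension two, so $R_k=H^0(C,kZ)$. The case $k=0$ shows that $C$ is connected, hence irreducible.

The space $R_1$ has dimension $(2r+1)-(r-1)=r+2$. It is spanned by $t$, $\zeta$ and the coordinates of $x$. This proves (i).

For (iii), equation (4) gives
$$G\,dz=d\Big(zG-\tau(a\mathcal G)-\tfrac12\tau(\mathcal G\eta(\mathcal G))\Big)-\sum_i\alpha_i\,d\log\det\mathcal G_i .$$
Fix a point of $Z$, corresponding to a solution $m$ of (R1). If $\det\mathcal G_i^{-1}$ has order of growth $z^{k_i}$ there, then the coefficient of $1/z$ in $G$ is $\sum_i\alpha_ik_i$.

Since $\mathcal G^{-1}/z\to1-\eta(m)$, we have $k_i\le d_i$. Equality holds for all $i$ only if $1-\eta(m)$ is invertible, which forces $m=0$. As $\sum_i\alpha_id_i=1$, the first assertion follows.

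Suppose that $\mathbb C(z,G)$ were a proper subfield. The corresponding covering would have degree at least two. It would be unramified at $P_0$, because $z$ is. Another point of $Z$ would then carry the same expansion of $G$ as $P_0$, which we have excluded. ∎

### 4.3 Proof of Theorem 2

#### Part (a)

Let $V$ be the complex vector space of all $\tau$-symmetric maps $\eta$. For each $x\ne0$, the evaluation $\eta\mapsto\eta(x)$ maps $V$ onto $\mathcal A$.

The triples $(m,z,\eta)$ solving (2) therefore form an affine bundle over $\mathcal A^\times\times\mathbb C$. Generic smoothness of its projection to $V$ gives (R2) for generic $\eta$.

For (R1), consider $Y=\Gamma\cap\{t=0\}$. By Lemma 4 it is reduced, of pure dimension $r-1$. At a point of $Y$ with $x\ne0$, the condition $y+\eta(x)\in\mathbb C1$ imposes $r-1$ independent conditions on $\eta$. The condition $y+\eta(x)=0$ imposes $r$.

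Counting dimensions shows that, for generic $\eta$, the part of $Z$ with $x\ne0$ avoids both the singular locus of $Y$ and the hyperplane $\zeta=0$. Generic smoothness shows that this part is finite and reduced. The only point of $Z$ with $x=0$ is the reduced point $P_0$. By (F2), $Z$ consists of exactly $D$ points, which is (R1).

The admissible $\eta$ are a real form of $V$, so the exceptional set is also a proper algebraic subset of that real space.

#### Part (b), when both models are regular

**Step 1: the linear structure.** By Lemma 5(iii), both $C$ and $\tilde C$ are the smooth projective curve with function field $\mathbb C(z,G)$. We identify them. This identification preserves $z$, $G$, $Z$ and $P_0$.

By Lemma 5(i), the coordinates of $\mathcal G$ form a basis of
$$\{f\in H^0(C,Z):f(P_0)=0\}.$$
The same is true of the coordinates of $\tilde{\mathcal G}$. Hence there is a linear bijection $T:\mathcal A\to\tilde{\mathcal A}$ with
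$$\tilde{\mathcal G}=T\mathcal G .$$
Since $\tilde G=G$, we have $\tilde\tau T=\tau$. The coefficients of $\mathcal G$ at $P_0$ are selfadjoint and span $\mathcal A$, and $T$ sends them to the selfadjoint coefficients of $\tilde{\mathcal G}$. So $T$ preserves adjoints.

Put $\hat F=\tilde F\circ T$. By (4), both $F$ and $\hat F$ have differential $z\tau$ along $C\setminus Z$. Write $F_k$ and $\hat F_k$ for their $k$-th derivatives at the point $\mathcal G$. These are symmetric multilinear forms on $\mathcal A$ that depend holomorphically on the point of $C\setminus Z$.

**Step 2: the second derivatives agree.** Let a dot denote differentiation in a local parameter on $C\setminus Z$. From (4),
$$F_2(\dot{\mathcal G},\cdot)=\dot z\,\tau. \tag{6}$$
By (R2), the map $(h,\lambda)\mapsto F_2(h,\cdot)-\lambda\tau$ is onto $\mathcal A^*$. Its kernel is therefore spanned by $(\dot{\mathcal G},\dot z)$. In particular, $F_2$ is nondegenerate wherever $\dot z\ne0$. Let $B=F_2^{-1}:\mathcal A^*\to\mathcal A$, and define $\hat B$ in the same way.

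Consider a zero of $\dot z$. There the radical of $F_2$ is $\mathbb C\dot{\mathcal G}$. Surjectivity says that $\tau$ does not annihilate this radical, so $\dot G\ne0$. Hence, near this point,
$$\mathcal A=\mathbb C\dot{\mathcal G}\oplus\ker\tau,$$
and $F_2$ is nondegenerate on $\ker\tau$.

By (6), this decomposition is $F_2$-orthogonal and $F_2(\dot{\mathcal G},\dot{\mathcal G})=\dot z\dot G$. Therefore
$$B\xi=\frac{\xi(\dot{\mathcal G})}{\dot z\,\dot G}\,\dot{\mathcal G}+B_0\xi\qquad(\xi\in\mathcal A^*), \tag{7}$$
with $B_0$ holomorphic. The same calculation applies to $\hat B$ and gives the same first term. So $B-\hat B$ is holomorphic on $C\setminus Z$.

Near a point of $Z$, the map $B$ is the derivative of the local inverse of $dF$. Differentiating (5) once in $h$ shows that it is bounded. The same holds for $\hat B$.

At $P_0$ we have $\mathcal G^{-1}=z+O(1)$, and hence
$$F_2(h,h)=-z^2\tau(h^2)+O(z),\qquad F_3(h,h,h)=2z^3\tau(h^3)+O(z^2). \tag{8}$$
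The same formulas hold for $\hat F$, with $\tilde\tau((Th)^k)$ in place of $\tau(h^k)$. Thus $B$ and $\hat B$ both vanish at $P_0$.

By Liouville's theorem on the compact curve $C$, we get $B=\hat B$. Therefore $F_2=\hat F_2$ along $C$.

**Step 3: the third derivatives agree.** Put $\Delta=F_3-\hat F_3$. Differentiating $F_2=\hat F_2$ along $C$ gives
$$\Delta(\dot{\mathcal G},\cdot,\cdot)=0.$$
Fix $\xi\in\mathcal A^*$. By (7), the function
$$f_\xi=\Delta(B\xi,B\xi,B\xi)$$
is holomorphic on $C\setminus Z$.

Near a point of $Z$, let $m(s)$ be the solution of $dF(m(s))=z\tau+s\xi$ with $m(0)=\mathcal G$. Differentiate twice in $s$ and evaluate the result on $B\xi=m'(0)$. This gives
$$F_3(B\xi,B\xi,B\xi)=-\xi(m''(0)).$$
By (5), the right side is $O(1/z)$. The same argument applies to $\hat F_3$, because $\hat B=B$.

So $f_\xi$ extends holomorphically to $C$ and vanishes on $Z$. It is therefore zero. Since $B$ is generically invertible, $F_3=\hat F_3$ along $C$.

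**Step 4: the product.** Comparing leading terms in (8) gives
$$\tau(h^2)=\tilde\tau((Th)^2),\qquad\tau(h^3)=\tilde\tau((Th)^3)\qquad(h\in\mathcal A). \tag{9}$$
Polarizing both identities, we obtain for all $h,k\in\mathcal A$
$$\tilde\tau\big(T(h^2)\,Tk\big)=\tau(h^2k)=\tilde\tau\big((Th)^2\,Tk\big).$$
Hence $T(h^2)=(Th)^2$. So $T$ is a Jordan isomorphism, and it preserves the unit and inverses. The two equations (2) now give
$$\tilde a+\tilde\eta(T\mathcal G)=z-(T\mathcal G)^{-1}=T(z-\mathcal G^{-1})=Ta+T\eta(\mathcal G).$$
The constant $1$ and the coordinates of $\mathcal G$ are linearly independent. Thus $\tilde a=Ta$ and $\tilde\eta T=T\eta$.

#### Part (b), when the second model is arbitrary

Let $\tilde C_0$ be the irreducible component of $\tilde C$ through $\tilde P_0$. It is a curve, and its function field contains $\mathbb C(z,G)$. By (F3) and Lemma 5,
$$D(\tilde{\mathcal A})\ \ge\ \deg\tilde C_0\ \ge\ \deg\big(z|_{\tilde C_0}\big)\ \ge\ [\mathbb C(z,G):\mathbb C(z)]=D(\mathcal A). \tag{10}$$
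This is the asserted inequality.

Now suppose that $\tilde{\mathcal A}=\mathcal A$. We show that $\tilde\theta$ is regular, so that the previous case applies.

Equality holds throughout (10). By (F3), $\tilde C$ has no other component. Hence $\tilde C$ is a linear section of $\Gamma$ of the expected dimension. It is Cohen–Macaulay and has the same Hilbert polynomial as $C$. Being smooth at $\tilde P_0$, it is reduced.

By (10), the function field of $\tilde C$ is $\mathbb C(z,G)$, so its normalization is $C$. Its arithmetic genus therefore equals the genus of its normalization. This forces $\tilde C$ to be smooth, which gives (R2).

The divisor of $t$ on $\tilde C$ has degree $D$. It contains the $D$ distinct poles of $z=\zeta/t$. So it consists of exactly these points, and $\zeta\ne0$ at each of them. This gives (R1).

#### Part (c)

Project $C$ and $\tilde C_0$ to the plane by $[\zeta:\tau(x):t]$, using for each model its own $\zeta$ and $\tau$. The images are irreducible curves $E$ and $\tilde E$ of degree at most $D$.

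In the coordinates $(1/z,\,G/z)$, their branches at the origin agree up to $O(z^{-D^2-3})$. If $E\ne\tilde E$, their intersection multiplicity there would exceed $D^2$, contradicting Bézout's theorem. So $E=\tilde E$.

The curve $C$ is the normalization of $E$. Hence $\tilde G$ is the expansion of $G$ at some point of $Z$. Its coefficient of $1/z$ is $1$, so Lemma 5(iii) shows that this point is $P_0$. Thus $\tilde G=G$. ∎

### 4.4 Proof of Theorem 1

Apply Theorem 2 with $\mathcal A=\tilde{\mathcal A}=M_d$. Only the statement about finite $N$ remains.

The distribution of $X_N$ depends only on $(a,\eta)$. Conjugating these data by $u$ corresponds to conjugating $X_N$ by $u\otimes I_N$. Transposing them corresponds to replacing $X_N$ by $X_N^T$, because $W_j^T$ has the same law as $W_j$. Neither operation changes the eigenvalues. ∎

### 4.5 Proof of Theorem 3

**The differential of the moment map.** We first show that the kernel of $d\boldsymbol\mu$ at $\theta$ is the tangent space of $[\theta]$. Let $(a_1,\eta_1)$ lie in the kernel, and put
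$$p(x)=\tau(a_1x)+\tfrac12\tau(x\,\eta_1(x)).$$
By (4), the variation $\mathcal G_1$ of $\mathcal G$ satisfies $F_2(\mathcal G_1,\cdot)=-dp(\mathcal G)$. By (6), the variation of $G$ is therefore
$$\tau(\mathcal G_1)=F_2(\partial_z\mathcal G,\mathcal G_1)=-\partial_z\,p(\mathcal G).$$
So $p(\mathcal G)$ vanishes at $P_0$ to order at least $D^2+1$. It has at most $2D$ poles, and $D^2+1>2D$. Hence it vanishes identically on $C$.

By Lemma 5(i), the homogenization of $p$ lies in the ideal $(b-\zeta1)\subset S$. Write $b(x)=x^{-1}+\eta(x)+a$. Then, on $\mathcal A^\times$,
$$p(x)=\tau\big(b(x)\,v(x)\big),\qquad v(x)=v_0+\delta(x)+\epsilon(x^{-1}),$$
where $\delta,\epsilon$ are linear maps and $v_0,\delta,\epsilon$ take values in $\ker\tau$.

We compare homogeneous parts in $x$. The part of degree $-2$ shows that $\epsilon$ is skew for the form $\tau(xy)$. Replacing $v$ by $v-\epsilon(b(x))$ does not change $\tau(bv)$, so we may assume that $\epsilon=0$. The part of degree $-1$ then gives $v_0=0$. The remaining parts give
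$$\tau(x^{-1}\delta(x))=0,\qquad p(x)=\tau\big((a+\eta(x))\,\delta(x)\big).$$

Expand the first identity at $x=1+h$ and use $\tau\delta=0$. We find successively
$$\delta(1)=0,\qquad\tau(h\,\delta(h))=0,\qquad\tau(h^2\delta(h))=0.$$
Thus $e^{s\delta}$ satisfies (9), and it is a one-parameter group of Jordan automorphisms of $M_d$. Hence $\delta=[w,\cdot\,]$ for some $w\in M_d$.

The second identity now says that $(a_1,\eta_1)$ is the infinitesimal conjugate of $(a,\eta)$ by $-w$. Since $(a_1,\eta_1)$ is compatible with adjoints, we may replace $w$ by its skew-Hermitian part. So $(a_1,\eta_1)$ is tangent to $[\theta]$.

**A Lipschitz inverse.** We claim that, for all $\theta'\in\Theta$,
$$\operatorname{dist}(\theta',[\theta])\le c\,|\boldsymbol\mu(\theta')-\boldsymbol\mu(\theta)|. \tag{11}$$
There are three regions to consider.

- Near the compact manifold $[\theta]$, the bound follows from the injectivity of $d\boldsymbol\mu$ on its normal spaces.
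- On compact sets disjoint from $[\theta]$, it follows from Theorem 1.
- For large $\theta'=(a',\eta')$, use $\mu_2(\theta')=\tau(a'^2)+\tau(\eta'(1))$. Positivity of $\eta'$ gives $\|\theta'\|\le c_d(1+\mu_2(\theta'))$.

The last estimate also shows that the minimizer $\hat\theta_N$ exists.

By the Wick formula, each empirical moment has bias $O(N^{-2})$ and variance $O(N^{-2})$ [15]. The minimizing property gives
$$|\boldsymbol\mu(\hat\theta_N)-\boldsymbol\mu(\theta)|\le2\,|\hat{\boldsymbol\mu}_N-\boldsymbol\mu(\theta)|.$$
Combining this with (11) proves the theorem. ∎

## 5. Results and Discussion

### 5.1 Independent blocks

Take $\mathcal A=\mathbb C^d$. Then $\eta$ is the matrix $(s_{ij}\alpha_j)$, where the $s_{ij}$ are the variances and the $\alpha_j$ are the relative block sizes. By (3), $\dim\mathcal F_k$ is the number of $\lambda\in\mathbb Z^d$ with $|\lambda|\le k$. Hence $D=2^d$.

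Suppose that every principal submatrix $\eta_I$ is invertible and that the vector $\eta_I^{-1}(1,\dots,1)^T$ has no zero entry. Then the equations in (R1) have exactly one solution with each support $I$, so (R1) holds.

Condition (R2) says that $a$ is a regular value of the map
$$(m,z)\mapsto z-m^{-1}-\eta(m).$$
It therefore holds for almost every $a$. For a prescribed mean, such as $a=0$, Theorem 2(a) gives regularity for almost every profile.

Among regular profiles, the limiting density thus determines the number of blocks, their sizes, their means and all the variances, up to relabelling.

### 5.2 The algebraic degree of the Cauchy transform

By Lemma 5, the Cauchy transform of a regular model is algebraic of degree exactly $D(\mathcal A)$.

For $\mathcal A=M_d$, equation (3) gives $\dim\mathcal F_k=\sum_{|\lambda|\le k}(\dim V_\lambda)^2$, where $V_\lambda$ is the irreducible representation of $GL_d$ with highest weight $\lambda$. Weyl's dimension formula then yields a special case of Kazarnovskii's formula [13]:
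$$D(M_d)=\frac{1}{d!\prod_{j<d}(j!)^2}\int_{\mathbb R^d}\prod_{i<j}(\lambda_i-\lambda_j)^2\,e^{-|\lambda|}\,d\lambda .$$
Andréief's identity evaluates the integral:
$$D(M_d)=2^d\det\left[\binom{i+j}{i}\mathbf 1_{\{i+j\text{ even}\}}\right]_{i,j=0}^{d-1}.$$
For $d=1,2,3,4$ this gives $2,\ 8,\ 80,\ 1920$. By Theorem 2(b), no model on a block algebra of smaller degree can reproduce the limit law of a regular model.

### 5.3 General remarks on the hypotheses

Some nondegeneracy assumption is necessary. The models with $a=0$ and $\eta(1)=1$ form a family of codimension $r$ among centered models, and all of them have the semicircle law. On $M_d$ with $d\ge2$, this family contains a continuum of inequivalent models.

Some restriction on the second model is also necessary. The model on $M_d\otimes M_k$ with mean $a\otimes1$ and covariance
$$x\otimes y\mapsto\eta(x)\otimes\tfrac1k\operatorname{Tr}(y)1$$
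has the same limit law as $(a,\eta)$. We do not classify the larger, nonregular models that share a regular law.

Special patterns need not be regular. In the $3\times3$ block Toeplitz example of [18], some entries of $\mathcal G$ vanish identically, which Lemma 5(i) excludes.

The Wishart type matrices of [18] are not regular either. There $\eta$ exchanges two summands of $\mathcal A$. Every nonzero $x$ in one summand then gives a point $[x:-\eta(x):0]$ of $Z$ with $\zeta=0$. The inverse problem for singular values therefore remains open.

Finally, the constant in Theorem 3 depends on $\theta$. We give no uniform bound for it, and the number $D^2$ of moments is not claimed to be optimal.

## 6. Conclusion

For a nondegenerate Gaussian block matrix, one probability measure on the real line determines the entire operator-valued equation from which it arises, up to Jordan isomorphism. For square blocks it also determines all eigenvalue statistics at every finite size, and a single sample of eigenvalues recovers the parameters with error of order $1/N$. The main remaining problem is to extend the reconstruction to Wishart type channel matrices.
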